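\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\qedsymbol}{Q.E.D.}

\title{Fixed point formulae on isotypes, for automorphisms\\ that do not commute with the group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper studies the trace of a quantized automorphism on the isotypes of a compact group action, when the automorphism and the group are unrelated. We prove that a complete asymptotic expansion always exists, and we determine which terms can occur in it.

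Fix a connected complex projective manifold $M$ of dimension d, and a holomorphic line bundle $A$ with a smooth Hermitian metric $h$ of curvature $-2i\omega$, where $\omega$ is K\"ahler. The volume form is $dV_M=\omega^{\mathrm d}/\mathrm d!$. The unitary holomorphic automorphisms of $(A,h)$, covering biholomorphisms of $M$, form a compact Lie group $K$. Each $u\in K$ induces a unitary operator $u_k$ on $H^0(M,A^{\otimes k})$. For $f\in\mathcal C^\infty(M)$, let $T_f^{(k)}$ be the Toeplitz operator on this space, that is, multiplication by $f$ followed by orthogonal projection.

Let $G$ be a compact Lie group of dimension $\mathrm g\ge1$, possibly disconnected, acting through a homomorphism $G\to K$, and let $\Phi:M\to\mathfrak g^*$ be the moment map. We give $G$ a bi-invariant metric of volume one. Given an irreducible representation $V_\varpi$ with character $\chi_\varpi$, write $P_{\varpi,k}$ for the orthogonal projector of $H^0(M,A^{\otimes k})$ onto its $\varpi$-isotype.

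\begin{defn}
For $\gamma\in K$ and $f\in\mathcal C^\infty(M)$, set
$$
\Psi_{\varpi,k}:=P_{\varpi,k}\circ\gamma_k\circ P_{\varpi,k}\circ T^{(k)}_f\circ P_{\varpi,k}.
$$
\end{defn}

For example, take $M=S^2$ and $A=TM$. Let $G$ be the group of rotations about the vertical axis, and $\gamma$ a rotation by $\beta\in(0,\pi)$ about a horizontal one. For $f=1$ and $\varpi$ trivial, $\tr(\Psi_{\varpi,k})$ is the value of the $k$-th Legendre polynomial at $\cos\beta$.

Our starting point is the main theorem of Paoletti \cite{p}. It assumes that $G$ is connected, that $\gamma$ commutes with $G$, and that $0$ is a regular value of $\Phi$ with $G$ acting freely on $\Phi^{-1}(0)$. Then $\gamma$ induces an automorphism $\gamma_0$ of $M_0=\Phi^{-1}(0)/G$. Each component $F_l$ of the fixed locus of $\gamma_0$ contributes to the trace a series in powers of $k^{-1/2}$, with leading term
\begin{equation}\label{eqn:old}
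\dim(V_\varpi)\left(\frac k\pi\right)^{\dim_\C F_l}\frac{h_l^k}{c_l(\gamma)}\,\chi_\varpi(g_m)\int_{F_l}\overline f\,dV_{F_l}.
\end{equation}
Here $\overline f$ is the $G$-average of $f$, $h_l$ is the action of $\gamma_0$ on the reduced line bundle over $F_l$, and $c_l(\gamma)=\det_\C(1-d\gamma_0^{-1})$ on the normal bundle. The element $g_m\in G$ is defined by $\gamma m=g_mm$, for any $m$ over $F_l$.

Galasso \cite{g1} proved a companion formula for multiples of a weight of a torus. Toeplitz operators and reduction at a regular value are treated by Charles \cite{c2} and by Ma and Zhang \cite{mz}. At singular values, there are complete expansions of Witten integrals for circle actions \cite{kr}, \cite{dir}, and scaling limits of equivariant Szeg\"o kernels \cite{g2}. When $M_0$ is a point, our traces are related to pairings of Lagrangian states, which are computed in \cite{bpu} under a clean intersection hypothesis. Expansions with rational powers and logarithms are known for classical spin networks, by the arithmetic method of Garoufalidis and van der Veen \cite{gv}.

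We shall drop all the hypotheses of \cite{p} just listed. The essential one is commutation. Without it, $\gamma_k$ need not preserve the isotypes and there is no map $\gamma_0$. What remains is a correspondence on $M_0$, whose fixed points can be very degenerate even if $M_0$ is smooth. To our knowledge, no general expansion was available in this situation.

\begin{defn}
To $\gamma$, $\varpi$ and $f$ we attach:
\begin{enumerate}
\item the compact set
$\mathcal F_\gamma:=\{(g,m)\in G\times M:\ \Phi(m)=0,\ g\gamma m=m\}$;
\item the function $\eta:\mathcal F_\gamma\to S^1$ such that $g\gamma$ acts on the fiber $A_m$ by $\eta(g,m)$;
\item the smooth function on $G\times M$
$$
f_\varpi(g,m):=\dim(V_\varpi)\int_G\overline{\chi_\varpi(ag)}\,\chi_\varpi(a)\,f(am)\,da .
$$
\end{enumerate}
\end{defn}

If $f$ is invariant, then $f_\varpi(g,m)=\overline{\chi_\varpi(g)}\,f(m)$.

\begin{thm}\label{thm:main}
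There is an integer $q\ge1$, depending only on $(M,A,h)$ and the action of $G$, such that the following holds for every $\gamma\in K$.
\begin{description}
\item[i):] $\eta$ takes finitely many values $\eta_1,\dots,\eta_\ell$, and $\ell\le q$.
\item[ii):] There are distributions $D_{l\nu j}$ on $G\times M$, supported on $\eta^{-1}(\eta_l)$, such that for every $\varpi$ and every $f\in\mathcal C^\infty(M)$, as $k\to+\infty$,
$$
\tr(\Psi_{\varpi,k})\sim\dim(V_\varpi)\sum_{l=1}^{\ell}\eta_l^k\sum_{\nu\ge0}\ \sum_{j=0}^{\mathrm g-1}
D_{l\nu j}(f_\varpi)\,k^{\mathrm d-\nu/q}\,(\log k)^j .
$$
\end{description}
\end{thm}

In particular, the trace is $O(k^{-\infty})$ when $\mathcal F_\gamma$ is empty. Neither $h$ nor $f$ is assumed analytic. The bound on the power of the logarithm does not involve $\dim M$, and for circle actions there are no logarithms.

For no group can the list of terms be shortened.

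\begin{thm}\label{thm:sharp}
Let $G$ and $\varpi$ be arbitrary. For every $\rho\in\mathbb Q$ and every integer $0\le j\le\mathrm g-1$, there are a product $M$ of projective spaces, a linearized action of $G$, an automorphism $\gamma\in K$ and an invariant $f\in\mathcal C^\infty(M)$ such that
$$
\tr(\Psi_{\varpi,k})=k^\rho\,(\log k)^j\,\big(1+o(1)\big).
$$
If $G$ is a torus, one can require in addition that $0$ be a regular value of $\Phi$ and that $G$ act freely on $\Phi^{-1}(0)$.
\end{thm}

By the last assertion, the failure of commutation is enough by itself to produce all these terms.

In general our exponents come from a resolution of singularities, and we do not give a closed formula for them. There is one when the fixed locus is clean. Let $\langle\,,\rangle$ be the Hermitian product of $TM$, linear in the first argument.

\begin{defn}
Let $(g,m)\in\mathcal F_\gamma$ and $L:=d_m(g\gamma)$. Identify $T_gG$ with $\mathfrak g$ through $\xi\mapsto e^\xi g$, and let $\xi_M\in T_mM$ be the vector generated by $\xi$. On $\mathfrak g\oplus T_mM$ set
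\begin{gather*}
Q(\xi,v):=\tfrac12\|\xi_M\|^2+\langle v,v-Lv\rangle-\langle v,\xi_M\rangle+\langle\xi_M,Lv\rangle,\\
\mathcal N:=\{(\xi,v):\ \xi_M+Lv=v,\ d_m\Phi(v)=0\}.
\end{gather*}
We call $\mathcal F_\gamma$ \emph{clean} if it is a disjoint union of finitely many closed connected submanifolds $F$, with tangent space $\mathcal N$ at each point. Let $Q^\perp$ be the symmetric matrix of $Q$ in an orthonormal basis of $\mathcal N^\perp$, and let $\det(Q^\perp)^{1/2}$ be the product of the principal square roots of its eigenvalues.
\end{defn}

\begin{thm}\label{thm:clean}
If $\mathcal F_\gamma$ is clean, then $\tr(\Psi_{\varpi,k})$ has the expansion
$$
\dim(V_\varpi)\sum_F\left(\frac k\pi\right)^{(\dim_\R F-\mathrm g)/2}\eta(F)^k
\left(\int_F\frac{f_\varpi\,dV_F}{\det(Q^\perp)^{1/2}}+\sum_{\nu\ge1}c_{F\nu}\,k^{-\nu}\right).
$$
This applies in each of the following cases.
\begin{description}
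\item[i):] The hypotheses of \cite{p} hold. The leading terms are then (\ref{eqn:old}).
\item[ii):] $K$ is transitive on $M$, $0$ is a regular value of $\Phi$, and $\gamma$ lies outside a certain null set of $K$. Then $\mathcal F_\gamma$ is finite.
\end{description}
\end{thm}

In the example above $\mathcal F_\gamma$ has two points, and the leading terms add up to Laplace's approximation
$\sqrt{2/(\pi k\sin\beta)}\,\cos\big((k+\frac12)\beta-\frac\pi4\big)$.

Theorem \ref{thm:clean} is an application of stationary phase. For Theorem \ref{thm:main}, the difficulty is that the phase furnished by the Szeg\"o kernel is degenerate, complex and merely smooth. We deform it to a real and analytic phase, by a version of Moser's path method in the spirit of the equivalence of phases of \cite{ms}. We then conjugate the family $g\gamma$ into an abelian subgroup by blowing up $G$ alone. This idea is due to Kurdyka and Paunescu \cite{kp}, who used it for symmetric matrices. Reducing oscillatory integrals to monomial ones by resolution is classical \cite{agv}, but applied on $G\times M$ it would only give $j\le \mathrm g+2\mathrm d-1$. Our argument first gives $j\le\mathrm g$, and a parity property of Jacobians removes the last logarithm. The examples of Theorem \ref{thm:sharp} combine a symmetric determinantal representation (compare \cite{hmv}) with Choi's theorem \cite{choi}.

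The remaining assumption on $\gamma$, unitarity, cannot be dropped; see the end of \S\ref{sec:sharp}.

\section{Proof of Theorem \ref{thm:main}}

Let $\pi:X\to M$ be the unit circle bundle of $A^*$, with connection form $\alpha$, so that $d\alpha=2\pi^*\omega$. The group $K$ acts on $X$ and preserves $\alpha$, and $\Phi^\xi=-\alpha(\xi_X)$ for $\xi$ in its Lie algebra $\mathfrak k$. A real function $H$ on an open subset of $M$ has a Hamiltonian field $\upsilon_H$, defined by $dH=2\omega(\upsilon_H,\cdot)$. Its \emph{contact flow} is the flow of $\upsilon_H^\sharp-H\,\partial_\theta$, where $\sharp$ denotes the horizontal lift. For $H=\Phi^\xi$ this flow is the action of $e^{t\xi}$. Throughout, $x$ is any point of $X$ over $m$.

We view sections of $A^{\otimes k}$ as functions on $X$, and we let $\Pi_k$ be the kernel of the projector onto the holomorphic ones. We use its description in \cite{bs}, \cite{sz}, \cite{c1}. For every $N$, uniformly on $X\times X$,
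\begin{equation}\label{eqn:szego}
\Pi_k(x,x')=\left(\frac k\pi\right)^{\mathrm d}E(x,x')^k\sum_{i<N}k^{-i}s_i(m,m')+O(k^{\mathrm d-N}).
\end{equation}
The $s_i$ are smooth, with $s_0(m,m)=1$. The function $E$ is smooth, of weights $1$ and $-1$ for the two circle actions, and for some $c>0$
\begin{equation}\label{eqn:decay}
|E(x,x')|\le e^{-c\,\mathrm{dist}(m,m')^2}.
\end{equation}
In Heisenberg coordinates $(\theta,z)$ centered at any point of $X$,
\begin{equation}\label{eqn:heis}
\begin{gathered}
\log E=i(\theta-\theta')+\langle z,z'\rangle-\tfrac12\|z\|^2-\tfrac12\|z'\|^2+O\big(\|(z,z')\|^3\big),\\
\alpha=d\theta+\Im\langle dz,z\rangle+O(\|z\|^2).
\end{gathered}
\end{equation}
In particular $E(x,x)=1$ and $d_{(x,x)}E=i(\alpha_x,-\alpha_x)$. The Taylor series of $E$ along the diagonal is determined by $h$. Averaging $E$ over $K$ therefore changes $E^k$ by $O(k^{-\infty})$, and we may assume that $E$ is $K$-invariant.

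\begin{lem}\label{lem:trace}
We have
$$
\tr(\Psi_{\varpi,k})=\dim(V_\varpi)\int_G\int_M\Pi_k(x,g\gamma x)\,f_\varpi(g,m)\,dV_M\,dg .
$$
Moreover, $\mathcal F_\gamma$ is the set where $\mathcal E(g,m):=E(x,g\gamma x)$ satisfies $|\mathcal E|=1$ and $d\mathcal E=0$, and on this set $\mathcal E=\eta$.
\end{lem}

\begin{proof}
Inserting $P_{\varpi,k}=\dim(V_\varpi)\int_G\overline{\chi_\varpi(g)}\,g_k\,dg$ on both sides of $\gamma_k$, and changing variables, we find that the trace equals
$$
\dim(V_\varpi)^2\int_G\int_G\overline{\chi_\varpi(ag)}\,\chi_\varpi(a)\,
\tr\big((ag\gamma a^{-1})_k\,T_f^{(k)}\big)\,da\,dg .
$$
The first assertion follows, since $a_k^{-1}T_f^{(k)}a_k=T^{(k)}_{f\circ a}$ and
$\tr(u_kT_f^{(k)})=\int_M\Pi_k(x,ux)f\,dV_M$.

By (\ref{eqn:decay}), $|\mathcal E|=1$ exactly when $g\gamma m=m$, and then $\mathcal E$ is the eigenvalue of $g\gamma$ on $A_m$. At such a point the derivative of $\mathcal E$ along $M$ vanishes, because $g\gamma$ preserves $\alpha$. The derivative along $e^{t\xi}g$ is $i\,\Phi^\xi(m)\,\mathcal E$.
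\end{proof}

By non-stationary phase (\cite{ho}, Theorem 7.7.1), an amplitude that vanishes near $\mathcal F_\gamma$ contributes $O(k^{-\infty})$. The first step near $\mathcal F_\gamma$ is to change the phase.

\begin{prop}\label{prop:phase}
Let $S\subseteq K$ be a closed subgroup with Lie algebra $\mathfrak s$. Let $s$ be central in $S$, and suppose that $s$ fixes $m_0$ and acts on $A_{m_0}$ by $e^{i\theta_0}$. Near $(0,m_0)\in\mathfrak s\times M$ write
$$
E(x,se^\xi x)=e^{i\psi(\xi,m)},\qquad\psi(0,m_0)=\theta_0 .
$$
There are a neighborhood $U'$ of $0$, a coordinate chart $U$ at $m_0$, and a real valued analytic function $H$ on $U'\times U$ with the following properties.
\begin{enumerate}
\item Wherever $\partial_m\psi=0$, we have $\psi=H$ and $d\psi=dH$.
\item Given a smooth map $\xi:Y\to U'$, $a\in\mathcal C_c^\infty(Y\times U)$ and $N$, there is a smooth $b$ with $\supp b\subseteq\supp a$ such that, uniformly in $y$,
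$$
\int e^{ik\psi(\xi(y),m)}a(y,m)\,dm=\int e^{ikH(\xi(y),m)}b(y,m)\,dm+O(k^{-N}).
$$
\item If $S$ is abelian, the coordinates consist of real variables $p_i,p_i'$ and complex variables $z_j$, and for suitable linear forms $\lambda,\lambda_i,\beta_j$ on $\mathfrak s$,
\begin{equation}\label{eqn:H}
H=\theta_0+\lambda(\xi)+\sum_i\lambda_i(\xi)\,p_i+\sum_j\big(\theta_j+\beta_j(\xi)\big)|z_j|^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $S'\subseteq S$ be the stabilizer of $m_0$. The Marle--Guillemin--Sternberg normal form (\cite{or}, Chapter 7) identifies a neighborhood of $Sm_0$ with a neighborhood of the zero section in the Hamiltonian $S$-space $S\times_{S'}(\mathfrak p\times Z)$. Here $\mathfrak p\subseteq\mathfrak s^*$ is an $S'$-invariant subspace, and $Z$ is a unitary representation of $S'$, with quadratic moment map $\Phi_Z$. The moment map of the model is
$$
[\sigma,p,z]\mapsto\mathrm{Ad}^*_\sigma\big(\lambda+p+\Phi_Z(z)\big).
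$$
We use the analytic coordinates $[\exp p',p,z]$, with $p'$ in a complement of the Lie algebra of $S'$.

Being central, $s$ acts only on $z$. In a suitable basis it acts by $z_j\mapsto e^{-i\theta_j}z_j$, with $\theta_j\in(-\pi,\pi]$. The function $H_0=\theta_0+\sum\theta_j|z_j|^2$ is well defined and $S$-invariant on the model, and its Hamiltonian flow at time one is $s$. The same holds for its contact flow. Indeed, two lifts that preserve $\alpha$ differ by a constant rotation, and these two agree over $m_0$. Put
$$
H(\xi,m):=H_0(m)+\Phi^\xi(m).
$$
The two summands Poisson commute, so the contact flow of $H(\xi,\cdot)$ at time one is $se^\xi$. If $S$ is abelian, we diagonalize $S'$ on $Z$ and obtain (\ref{eqn:H}).

Let $w:=\partial_mH$ be the gradient in our coordinates; it vanishes at $(0,m_0)$. Let $m_t$ be the Hamiltonian trajectory of $m$, and $x_t$ its horizontal lift starting at $x$. Since $H$ is conserved, $(se^\xi)^{-1}x=e^{iH(\xi,m)}x_{-1}$. Hence
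$$
\psi=H-i\log E(x_{-1},x)=H-i\int_0^{-1}\vartheta_{m_t,m}(\dot m_t)\,dt,
$$
where $\vartheta$ is the horizontal differential of $\log E$ in the first variable. It vanishes on the diagonal, so $\vartheta_{m_t,m}$ is a smooth combination of the components of $m_t-m$. Next, $\dot m_t$ is the image of $\upsilon_H(m)$ under the differential of the flow. So $\dot m_t$ and $m_t-m$ are smooth combinations of the components of $w$. Therefore
\begin{equation}\label{eqn:square}
\psi=H+w^T Cw
\end{equation}
for a smooth complex symmetric matrix $C(\xi,m)$.

For $0\le t\le1$ let $\psi_t:=H+t\,w^TCw$. Then $\Im\psi_t=t\,\Im\psi\ge0$, and
$$
\partial_m\psi_t=R_t\,w,\qquad R_t=1+2tH''C+O(w),
$$
where $R_t$ is smooth and $H''$ is the Hessian in $m$. We claim that $R_t$ is invertible at $(0,m_0)$. There $H''$ is invertible on the real subspace $Z'$ given by the variables $z_j$ with $\theta_j\neq0$, and zero in the other variables. So $R_t-1$ takes values in $Z'\otimes_\R\C$, and it is enough to show that $R_tH''=\psi_t''$ is invertible on that space. This is clear for $t=0$. For $t>0$, the imaginary part of $\psi_t''$ is positive definite on $Z'$, because $\Im\psi(0,m)\ge c\,\mathrm{dist}(m,sm)^2$. The claim follows. We shrink $U'\times U$ so that all the $R_t$ are invertible on it. Then $\partial_m\psi=0$ forces $w=0$, and (\ref{eqn:square}) gives property 1.

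We can now write $\partial_t\psi_t=V_t\psi_t$, where $V_t$ is a complex vector field in $m$ whose coefficients are smooth combinations of the $w_i$. For any compactly supported family $a_t$, integration by parts gives
\begin{equation}\label{eqn:transport}
\frac d{dt}\int e^{ik\psi_t}a_t\,dm=\int e^{ik\psi_t}\,\mathcal La_t\,dm,\qquad
\mathcal La_t:=\partial_ta_t-\mathrm{div}(a_tV_t).
\end{equation}
Let $\mathcal J^n$ be the space of sums $\sum_{|I|=n}a_I(t,y,m)\,w^I$, with smooth $a_I$ supported in $[0,1]\times\supp a$. Since $V_t$ maps every function to a combination of the $w_i$, there are smooth functions $B_{II'}$, independent of the $a_I$, such that
$$
\mathcal L\Big(\sum_{|I|=n}a_Iw^I\Big)\equiv\sum_{|I|=n}\Big(\partial_ta_I-\sum_{|I'|=n}B_{II'}\,a_{I'}\Big)w^I\pmod{\mathcal J^{n+1}}.
$$
The brackets form a linear system of ordinary differential operators in $t$, with $(y,m)$ as parameters. Solve the homogeneous equation for $n=0$ with value $a$ at $t=1$. Then cancel the errors in $\mathcal J^1,\mathcal J^2,\dots$ successively, with corrections that vanish at $t=1$. After $2N$ steps we have a family with $a_1=a$ and $\mathcal La_t\in\mathcal J^{2N}$.

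Finally, $w\,e^{ik\psi_t}=(ik)^{-1}R_t^{-1}\partial_me^{ik\psi_t}$. Thus one integration by parts replaces an amplitude in $\mathcal J^n$ by $k^{-1}$ times an amplitude in $\mathcal J^{n-2}$. So (\ref{eqn:transport}) is $O(k^{-N})$, and property 2 holds with $b=a_0$.
\end{proof}

Our integrals will be reduced to the following model. Write $\R\mathbb P^1=\R\cup\{\infty\}$.

\begin{lem}\label{lem:monomial}
Let $n\ge1$ and $\mathbf a_1,\dots,\mathbf a_r,\mathbf b\in\Z_{\ge0}^n$, and suppose that $b_1$ is even. Let $\lambda(y)$ be either $0$, or $\pm y^{\mathbf a_0}$ with $0\ne\mathbf a_0\in\Z^n_{\ge0}$. There is an integer $q$ such that for every $F\in\mathcal C_c^\infty\big((\R\mathbb P^1)^r\times\R^n\big)$ the integral
$$
I_F(k):=\int_{\R^n}e^{ik\lambda(y)}F(ky^{\mathbf a_1},\dots,ky^{\mathbf a_r},y)\,|y^{\mathbf b}|\,dy
$$
has an asymptotic expansion $\sum_{\nu\ge0}\sum_{j=0}^{n-1}c_{\nu j}\,k^{-\nu/q}(\log k)^j$.
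\end{lem}

\begin{proof}
We treat $k\ge1$ as a real variable, and first assume $\lambda=0$. Write the $r+n$ arguments of $F$ as $t_c=k^{e_c}y^{\mathbf a_c}$. Thus $e_c=1$ for $c\le r$, while $e_{r+i}=0$ and $t_{r+i}=y_i$. In the polynomial ring generated by the commuting operators $\vartheta_c=t_c\,\partial/\partial t_c$, set
$$
\Theta:=\sum_ce_c\vartheta_c,\qquad R_i:=b_i+1+\sum_ca_{ci}\vartheta_c .
$$
Differentiation in $k$, and integration of a total $y_i$-derivative, give for every $F$
\begin{equation}\label{eqn:relations}
k\,\partial_kI_F=I_{\Theta F},\qquad I_{R_iF}=0 .
\end{equation}

By linearity we may assume that $F$ has a parity $\varepsilon_c\in\{0,1\}$ in each $t_c$. We may also assume that $\sum_ca_{c1}\varepsilon_c$ is even, since otherwise the integrand is odd in $y_1$. Fix $N\ge2$ and put
$$
Z_c:=\prod_{|\nu|<N,\ \nu\equiv\varepsilon_c\ (2)}(\vartheta_c-\nu).
$$
If $F'$ has the same parities as $F$, Taylor's formula at $t_c=0$ and at $t_c=\infty$ gives
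\begin{equation}\label{eqn:taylor}
|Z_cF'|\le C\min\big(|t_c|,|t_c|^{-1}\big)^N.
\end{equation}

Consider the affine functions $L_c(\mathbf w)=e_c-\mathbf a_c\cdot\mathbf w$ on $\R^n$; none is identically zero. For a set $\Sigma$ of indices, let $W_\Sigma$ be the common zero set of the $L_c$ with $c\in\Sigma$, and let $Z_\Sigma=\prod_{c\in\Sigma}Z_c$. Assign codimension $n+1$ to the empty subset of $\R^n$. Let $\mathcal I_p$ be the ideal generated by $R_1,\dots,R_n$ and by the $Z_\Sigma$ with $\mathrm{codim}\,W_\Sigma\ge p$. We make three observations.

\smallskip
(a) \emph{There is $\delta>0$, independent of $N$, such that $I_{BF}=O(k^{-\delta N})$ for all $B\in\mathcal I_{n+1}$.} If $W_\Sigma$ is empty, then $\sum_{c\in\Sigma}r_cL_c=1$ for some real numbers $r_c$, and so $\prod_{c\in\Sigma}|t_c|^{r_c}=k$. Hence for almost every $y$ some $c\in\Sigma$ has $\big|\log|t_c|\big|\ge\log k/\sum|r_c|$. Now apply (\ref{eqn:taylor}) and (\ref{eqn:relations}).

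\smallskip
(b) \emph{$\mathcal I_1$ contains $1$.} It contains $R_1$ and every $Z_c$. At a common zero of all the $Z_c$, the value of $R_1$ is an odd integer, by our two parity assumptions. The Nullstellensatz applies.

\smallskip
(c) \emph{There is a monic polynomial $\Xi$ with simple roots in $q^{-1}\Z$, where $q$ is independent of $N$, such that $\Xi(\Theta)\,\mathcal I_p\subseteq\mathcal I_{p+1}$ for $p\le n$.} Choose a rational point $\mathbf w_\Sigma$ in each non-empty $W_\Sigma$, and let $q$ be a common denominator. Modulo the $R_i$,
$$
\Theta\equiv\sum_cL_c(\mathbf w_\Sigma)\,\vartheta_c-\sum_iw_{\Sigma,i}\,(b_i+1).
$$
The $Z_c$ with $L_c(\mathbf w_\Sigma)\neq0$ are square-free polynomials in distinct variables, so they generate a radical ideal. On its zero set, the right hand side takes finitely many values, all in $q^{-1}\Z$. Let the roots of $\Xi$ be these values, for all $\Sigma$. Then, modulo the $R_i$, the product $\Xi(\Theta)Z_\Sigma$ is a combination of the $Z_{\Sigma\cup\{c\}}$ with $L_c(\mathbf w_\Sigma)\ne0$. For such $c$ we have $W_{\Sigma\cup\{c\}}\subsetneq W_\Sigma$, which proves (c).

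\smallskip
By (b) and (c), $\Xi(\Theta)^n\in\mathcal I_{n+1}$. By (a),
$$
\Xi(k\partial_k)^n\,I_F=O(k^{-\delta N}).
$$
Solving this Euler equation, we find that up to $O(k^{1-\delta N})$ the function $I_F$ is a finite combination of the $k^{-\nu/q}(\log k)^j$ with $j<n$. No term with $\nu<0$ occurs, since $I_F$ is bounded. This settles the case $\lambda=0$. For a given $N$, we have used only finitely many derivatives of $F$.

If $\lambda=\pm y^{\mathbf a_0}$, adjoin the variable $t_0=ky^{\mathbf a_0}$, include it in the definition of the $R_i$, and pick $i$ with $a_{0i}>0$. Integration by parts in $y_i$ shows that $I_F$ is unchanged when $F$ is replaced by
$$
\left(1-\frac{R_i}{a_{0i}}\right)\frac{F}{1\pm it_0}.
$$
Each such replacement raises the order of vanishing at $t_0=\infty$. After enough of them, $e^{\pm it_0}F$ has any prescribed number of continuous derivatives on $(\R\mathbb P^1)^{r+1}\times\R^n$, and the first case applies to it.
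\end{proof}

We need Hironaka's principalization theorem in the following form (\cite{hi}, \cite{bm2}, \cite{w}). Let $\mathcal I\neq0$ be a coherent ideal on a connected real analytic manifold, and let $D$ be a simple normal crossings divisor. Over a neighborhood of any compact set, there is a finite composition $\sigma$ of blow-ups with these properties:
\begin{itemize}
\item each center is smooth, and has normal crossings with the divisor formed by the preimage of $D$ and the earlier exceptional divisors;
\item $\sigma$ is proper, and is an isomorphism off the zero set of $\mathcal I$;
\item $\sigma^*\mathcal I$ is locally generated by a monomial, in coordinates in which the final divisor is a union of coordinate hyperplanes.
\end{itemize}

Call an analytic germ $\Delta$ \emph{admissible} if, in suitable coordinates, it is a unit times a monomial $y^{\mathbf b}$ with at least one $b_i$ even. The value $b_i=0$ is allowed, so this is an open condition.

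If $\Delta$ is admissible and $D=\{y_1\cdots y_n=0\}$, then $(\Delta\circ\sigma)\det d\sigma$ is admissible at every point. It suffices to check this for one blow-up, with center $\{y_i=0:\ i\in I\}$. In the chart indexed by $i_0\in I$, the new exponents satisfy
$$
b'_{i_0}+1=\sum_{i\in I}(b_i+1),\qquad b_i'=b_i\quad(i\ne i_0).
$$
If all the $b_i'$ were odd, all the $b_i$ would be odd too.

\begin{prop}\label{prop:local}
Let $u$ be an analytic map to $K$ defined near $0\in\R^n$, with $n\ge1$, and let $\Delta$ be admissible at $0$. Suppose that $s=u(0)$ fixes $m_0$ and acts on $A_{m_0}$ by $e^{i\theta_0}$. There are an integer $q$ and a neighborhood of $(0,m_0)$ such that, for every smooth $a$ supported in it,
$$
\iint E\big(x,u(y)x\big)^k\,a(y,m)\,|\Delta(y)|\,dV_M\,dy\sim
e^{ik\theta_0}\sum_{\nu\ge0}\sum_{j=0}^{n-1}c_{\nu j}\,k^{-\nu/q}(\log k)^j .
$$
\end{prop}

\begin{proof}
Two reductions are available. First, we may conjugate $u(y)$ by an analytic $K$-valued map $c(y)$ with $c(0)=1$. This amounts to the substitution $m\mapsto c(y)m$, because $E$ and $dV_M$ are invariant. Second, we may principalize any non-zero ideal in the variables $y$. By properness and a partition of unity, it is enough to prove the Proposition for $u\circ\sigma$ and $(\Delta\circ\sigma)\det d\sigma$ at each point of $\sigma^{-1}(0)$. Neither reduction changes $n$, $s$ or $m_0$.

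Let $K_s$ be the centralizer of $s$, with Lie algebra $\mathfrak k_s$, and fix an invariant inner product on $\mathfrak k$. The map
\begin{equation}\label{eqn:slice}
\mathfrak k_s^\perp\times\mathfrak k_s\to K,\qquad(\mu,\xi)\mapsto e^\mu\,se^\xi\,e^{-\mu}
\end{equation}
is an analytic local diffeomorphism at the origin. So we may assume that $u(y)=se^{\xi(y)}$, where $\xi(0)=0$ and $\xi$ takes values in a subalgebra $\mathfrak h\subseteq\mathfrak k_s$.

We reduce to abelian $\mathfrak h$ by induction on $\dim\mathfrak h$. Write $\xi=\xi'+\xi''$, with $\xi'$ in the center of $\mathfrak h$ and $\xi''$ in $[\mathfrak h,\mathfrak h]$. If $\xi''$ vanishes identically, replace $\mathfrak h$ by its center. Otherwise, principalize the ideal generated by the components of $\xi''$. We obtain $\xi''=y^{\mathbf a}\zeta(y)$ with $\zeta(0)\ne0$. The centralizer $\mathfrak h_1$ of $\zeta(0)$ in $\mathfrak h$ is a proper subalgebra containing the center. The map
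$$
(\mathfrak h\cap\mathfrak h_1^\perp)\times\mathfrak h_1\to\mathfrak h,\qquad(\mu,\zeta)\mapsto\mathrm{Ad}(e^\mu)\zeta
$$
is a local diffeomorphism at $(0,\zeta(0))$. Hence a conjugation by some $e^{\mu(y)}$ moves $\zeta(y)$ into $\mathfrak h_1$. It fixes $s$ and $\xi'$, so the new $\xi$ takes values in $\mathfrak h_1$.

Now let $\mathfrak h$ be abelian. Apply Proposition \ref{prop:phase} to the closed abelian group generated by $s$ and $\exp\mathfrak h$. Principalize the product of those among the functions
$$
\lambda(\xi(y)),\qquad\lambda_i(\xi(y)),\qquad\theta_j+\beta_j(\xi(y))
$$
that are not identically zero. Each of them becomes a unit times a monomial. The first vanishes at the origin. So, after multiplying one coordinate by a unit, it is either $0$ or $\pm y^{\mathbf a_0}$ with $\mathbf a_0\ne0$.

Up to $O(k^{-N})$, we may replace the phase by (\ref{eqn:H}). Integrate out the $p_i'$, the arguments of the $z_j$, and every variable whose coefficient in (\ref{eqn:H}) vanishes identically. By Whitney's theorem on even functions, the resulting amplitude is smooth and compactly supported in $y$, in the remaining $p_i\in\R$, and in the remaining $|z_j|^2\in[0,\infty)$.

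Its Fourier transform in these $p_i$ and $|z_j|^2$ extends smoothly to a product of copies of $\R\mathbb P^1$. Indeed,
$$
\int_0^\infty e^{itp}\,b(p)\,dp=\sum_{l<N'}b^{(l)}(0)\left(\frac it\right)^{l+1}
+\left(\frac it\right)^{N'}\int_0^\infty e^{itp}\,b^{(N')}(p)\,dp ,
$$
and the last term is of class $\mathcal C^r$ in $1/t$ when $N'>2r$. On the whole line the same formula holds without boundary terms. It is valid for $b$ with values in a Fr\'echet space, so it can be applied one variable at a time.

Multiplying each Fourier variable by a unit in $y$ preserves this smoothness. Our integral is therefore $e^{ik\theta_0}I_F(k)+O(k^{-N})$, with $I_F$ as in Lemma \ref{lem:monomial} after renumbering the $y_i$. The function $F$ depends on $N$, but $q$ does not. Since $N$ is arbitrary, the Proposition follows.
\end{proof}

The next Lemma will make $q$ independent of $\gamma$.

\begin{lem}\label{lem:family}
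Let $T$ be a compact subanalytic set, $B\subseteq\R^n$ a closed ball, and $H(\tau,y)$ a real valued analytic function near $T\times B$. There is an integer $q$ such that, for every $\tau\in T$:
\begin{enumerate}
\item $H(\tau,\cdot)$ has at most $q$ critical values on $B$;
\item if $y_0\in B$ and $b$ is smooth and supported close enough to $y_0$, then
$e^{-ikH(\tau,y_0)}\int e^{ikH(\tau,y)}b(y)\,dy$ has an expansion in terms $k^{-\nu/q}(\log k)^j$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $H(\tau,\cdot)$ is constant on each connected component of its critical set in $B$. The number of components of the fibers of a compact subanalytic family is bounded \cite{bm1}. This proves 1.

For 2, we adjoin the value $H(\tau,y_0)$ to the parameters and subtract it from $H$. It is then enough to consider zeros $y_0$ of $H(\tau,\cdot)$. For a single phase, such an expansion exists, and $q$ may be any common multiple of the multiplicities of the phase in a principalization (\cite{agv}, Chapter 7).

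We argue by induction on $\dim T$. A compact subanalytic set is the image of a compact analytic manifold of the same dimension under an analytic map (\cite{bm1}, Theorem 0.1). So we may assume that $T$ is a compact connected manifold, and also that $H\not\equiv0$. Let $\sigma$ principalize $H$ near $T\times B$.

Consider the projections to $T$ of the blown-up manifold and of all the intersections of components of its divisor. Let $T'$ be the image of their critical points in $\sigma^{-1}(T\times B)$. It is compact and subanalytic, and by Sard's theorem it is empty or of smaller dimension than $T$. For $\tau\notin T'$, the fiber over $\tau$ is smooth and transverse to all these intersections. Thus $\sigma$ restricts to a resolution of $H(\tau,\cdot)$ near $B$, in which the phase and the Jacobian are locally units times monomials, with unchanged multiplicities. One integer therefore serves for all $\tau\notin T'$, and the inductive hypothesis applies to $T'$.
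\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
The triples $(\gamma,g,m)\in K\times G\times M$ with $g\gamma m=m$ form a compact set. Near one of them, (\ref{eqn:slice}) lets us write $g\gamma=c\,se^\xi c^{-1}$, with $c$ and $\xi\in\mathfrak k_s$ analytic in $(\gamma,g)$. Substitute $cm$ for $m$, and apply Proposition \ref{prop:phase} with $S=K_s$. To any order in $k^{-1}$, the phase becomes the analytic function $H(\xi(\gamma,g),m)$ of $(g,m)$, with parameter $\gamma$. By property 1 and Lemma \ref{lem:trace}, the points of $\mathcal F_\gamma$ in this neighborhood are critical points of this function, and $\eta=e^{iH}$ at them.

Cover the compact set by finitely many such neighborhoods and apply Lemma \ref{lem:family}. We obtain i), together with one integer $q$ that serves near every point of every $\mathcal F_\gamma$.

Now fix $\gamma$. At each point of $\mathcal F_\gamma$, apply Proposition \ref{prop:local} with $n=\mathrm g$, $u(g)=g\gamma$ and $\Delta=1$. Asymptotic expansions are unique, so the local expansions have both the denominator $q$ just found and the bound $j\le\mathrm g-1$.

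The sets $\eta^{-1}(\eta_l)$ are compact and disjoint. Let $\varrho_l$ be a smooth function equal to $1$ near the $l$-th set and to $0$ near the others. By (\ref{eqn:szego}), non-stationary phase and a partition of unity, for every $a\in\mathcal C^\infty(G\times M)$ we have
$$
\eta_l^{-k}\iint\Pi_k(x,g\gamma x)\,\varrho_l\,a\,dV_M\,dg\sim
\sum_{\nu\ge0}\sum_{j=0}^{\mathrm g-1}D_{l\nu j}(a)\,k^{\mathrm d-\nu/q}(\log k)^j .
$$
Taking the terms in order of decreasing size, we see inductively that each $D_{l\nu j}$ is a pointwise limit of a sequence of distributions. Hence it is a distribution. It vanishes on every $a$ that vanishes near $\eta^{-1}(\eta_l)$. Statement ii) follows from Lemma \ref{lem:trace}, with $a=f_\varpi$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Set $n=j+1$. Choose integers $r\ge0$ and $s\ge2$ such that
$$
\varsigma:=\frac{2r+1}{s}\in(0,2),\qquad\rho+\varsigma\in\Z .
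$$
To find them, represent $-\rho$ modulo $\Z$ by a reduced fraction in $(0,1]$, add $1$ if its numerator is even, and multiply numerator and denominator by $3$.

\begin{lem}\label{lem:gamma}
There are a unitary representation $V$ of $G$, an operator $\Gamma\in U(V)$, and local coordinates $y$ on $G$ centered at $1$ such that, with $\tau=y_1\cdots y_n$:
\begin{enumerate}
\item for $g$ near $1$, $g\Gamma$ has a simple eigenvalue $e^{-i\phi(g)}$ with a smooth unit eigenvector $v(g)$, where $\phi=\epsilon\,\tau^s$ and $\epsilon$ is smooth and non-vanishing;
\item if $g\in G$ and $g\Gamma v=v$ for some $[v]$ in the orbit $\mathcal O=G\cdot[v(1)]\subseteq\mathbb P(V)$, then $g=1$;
\item there is a smooth invariant real function $\beta$ near $\mathcal O$ such that $\beta([v(g)])=\tau^r$ for $g$ near $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the complexification of a faithful orthogonal representation of $G$. For $g$ near $1$, the operator $Y(g)=i(1-g)(1+g)^{-1}$ on $W$ is Hermitian and traceless, and $g\mapsto Y(g)$ is an immersion. So there are real linear functionals $y_1,\dots,y_{\mathrm g}$ of $Y$ that form local coordinates on $G$.

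Let $B(y)$ be the bidiagonal matrix of size $ns+1$ with diagonal entries $1$, whose superdiagonal lists each of $-y_1,\dots,-y_n$ exactly $s$ times. If $\mathbf e$ and $\mathbf e'$ are the first and last basis vectors, then $\mathbf e^TB^{-1}\mathbf e'=\tau^s$. Define operators on $V_0=\C^{2ns+3}$, with $D$ linear in $y$, by
$$
\mathsf H_0+D(y):=\begin{pmatrix}0&\mathbf e^T&\mathbf e'^{\,T}\\ \mathbf e&0&B^T\\ \mathbf e'&B&0\end{pmatrix}.
$$
The lower right block is invertible. Its Schur complement shows that the determinant is $\pm2\tau^s$, and that $\ker\mathsf H_0$ is a line $\C a_0$.

For large $t$, the linear map $Y\mapsto D(y(Y))+t\,\tr(Y)\,\mathrm{id}$ has a positive definite Choi matrix. By \cite{choi} it has the form $Y\mapsto C^*YC$, where $C$ maps $V_0$ to a direct sum $W'$ of copies of $W$, on which $Y$ acts diagonally. For large $t$ it also sends every rank one projector to a positive definite operator. Hence the components of $Ca_0$ span $W$. Since $Y(g)$ is traceless, $C^*Y(g)C=D(y)$.

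Let $V=V_0\oplus W'\oplus W'$, with $G$ acting on the middle summand only. Put
$$
\mathsf H=\begin{pmatrix}\mathsf H_0&0&C^*\\0&0&-1\\C&-1&0\end{pmatrix},\qquad
\Gamma=(1+i\mathsf H)(1-i\mathsf H)^{-1}.
$$
With $Y'=0\oplus Y(g)\oplus0$ we have
\begin{gather*}
g\Gamma-1=2i\,(1-iY')^{-1}(\mathsf H+Y')(1-i\mathsf H)^{-1},\\
\det(\mathsf H+Y')=\pm\det(\mathsf H_0+C^*YC)=\pm2\tau^s .
\end{gather*}
The kernel of $\mathsf H$ is spanned by $(a_0,Ca_0,0)$, which we take as $v(1)$ after rescaling $a_0$. This proves 1.

Write $v=(1-i\mathsf H)(a,b,c)$. For any $g\in G$, the equation $g\Gamma v=v$ is equivalent to
\begin{equation}\label{eqn:fixed}
\mathsf H_0a+C^*c=0,\qquad b=Ca,\qquad g(b-ic)=b+ic,
\end{equation}
and then $v=(a,b+ic,c)$. If $[v]\in\mathcal O$, then $c=0$ and $a$ is a non-zero multiple of $a_0$. So $g$ fixes $Ca_0$, and therefore $g=1$. This proves 2.

Since $s\ge2$, the vector $v(g)$ satisfies (\ref{eqn:fixed}) up to $O(|y|^2)$. Its third component is therefore $Y(g)Ca_0+O(|y|^2)$, which has injective differential at $1$. Discarding the middle component defines a $G$-invariant map from a neighborhood of $\mathcal O$ to $\mathbb P(V_0\oplus W')$. Its composition with $g\mapsto[v(g)]$ is thus an immersion at $1$, and 3 follows.
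\end{proof}

Fix a small open coordinate cube $U$ around $1$, such that 1 and 3 hold and $\Re\chi_\varpi>0$ on its closure. Let $\kappa$ be an invariant cut-off function on $\mathbb P(V)$, equal to $1$ on $\mathcal O$. By 2 and compactness, we can take its support so close to $\mathcal O$ that $\beta$ is defined there, and that for $g\notin U$ no vector over $\supp\kappa$ is fixed by $g\Gamma$.

Let $M_1=\mathbb P(V\oplus\C)$, with the hyperplane bundle, and let $\gamma_1=\Gamma\oplus1$. The circle bundle is the unit sphere, with points $x=(v,v')$. Choose a non-zero $\varphi\ge0$ in $\mathcal C_c^\infty(0,1)$, and define a real invariant function on $M_1$ by
$$
f_1(x)=\varphi(\|v\|^2)\,\kappa([v])\,\beta([v]).
$$
If $N=\dim V$ and $dx$ is the invariant probability measure, then
$$
\Lambda_k(g):=\tr\big((g\gamma_1)_kT^{(k)}_{f_1}\big)=\binom{k+N}{N}\int\langle x,g\gamma_1x\rangle^kf_1(x)\,dx .
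$$
On $\supp f_1$ we have $v'\ne0$. So $|\langle x,g\gamma_1x\rangle|=1$ there only if $g\Gamma v=v$. Hence $\Lambda_k$ is exponentially small off $U$.

For $g\in U$, write
$$
x=\sqrt{1-\|z\|^2}\,\Big(\sqrt p\,e^{i\theta}v(g),\sqrt{1-p}\,e^{i\theta'}\Big)+(z,0),\qquad z\perp v(g).
$$
Then $dx$ is a constant multiple of $(1-\|z\|^2)\,dz\,dp\,d\theta\,d\theta'$. With $\mu=1+p(e^{i\phi}-1)$, which satisfies $|\mu|\le1$,
$$
\langle x,g\gamma_1x\rangle=\mu\,\Big[1-\big(\|z\|^2-\mu^{-1}\langle z,g\Gamma z\rangle\big)\Big].
$$
If $U$ is small, the quadratic form in parentheses has positive definite real part, and only small $z$ contribute, up to an exponentially small error. Laplace's method in $z\in\C^{N-1}$ gives, uniformly on $U$,
\begin{equation}\label{eqn:Lambda}
\Lambda_k=k\,\tau^rB_k+O(1),\qquad B_k(g)=\int_0^1\mu^k\,\varphi(p)\,b(p,g)\,dp .
\end{equation}
Here $b$ is smooth, and $b(p,1)$ is a non-zero constant.

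Put $t=k^{1/s}\tau$. One integration by parts in $p$ gives $|B_k|\le C(1+|t|^s)^{-1}$. Uniformly for bounded $t$, we also have $B_k(g)-B(t,g)\to0$, where
$$
B(t,g)=\int_0^1e^{ip\,\epsilon(g)t^s}\varphi(p)\,b(p,g)\,dp,\qquad B(0,1)\neq0 .
$$

The image under $\tau$ of Lebesgue measure on $[-\delta,\delta]^n$ has density proportional to $\big(\log(\delta^n/|\tau|)\big)^{n-1}$. The region where some $|y_i|$ stays away from $0$ contributes a density of smaller order as $\tau\to0$. Consider the images under $g\mapsto(t,g)$ of the measures
$$
k^\varsigma(\log k)^{1-n}\,\tau^{2r}\,dg\qquad\text{on }U.
$$
It follows that, on bounded ranges of $t$, they converge weakly to the product of $t^{2r}dt$ with a positive smooth measure on $\{y_1=\dots=y_n=0\}$. Their marginals in $t$ are bounded by $C\,t^{2r}\big(1+\big|\log|t|\big|\big)^{n-1}dt$. The function $(1+|t|^s)^{-2}$ is integrable for this measure, because $2r+1<2s$. Therefore
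$$
k^\varsigma(\log k)^{-j}\int_U\overline{\chi_\varpi}\;\tau^{2r}|B_k|^2\,dg\longrightarrow c_0,\qquad\Re c_0>0 .
$$

Now take the product of $M_1$ with its complex conjugate $\mathbb P(\overline V\oplus\C)$. Use the diagonal action, $\gamma=(\gamma_1,\overline{\gamma}_1)$ and $f=f_1\otimes f_1$. Since $f$ is invariant,
\begin{align*}
\tr(\Psi_{\varpi,k})&=\dim(V_\varpi)\int_G\overline{\chi_\varpi}\,|\Lambda_k|^2\,dg\\
&=\dim(V_\varpi)\,c_0\,k^{2-\varsigma}(\log k)^j\,\big(1+o(1)\big).
\end{align*}
The remainder in (\ref{eqn:Lambda}) is negligible here by the Cauchy--Schwarz inequality, as $\varsigma<2$.

To shift the exponent by an integer, multiply $M$ by copies of $\mathbb P^1$ on which $G$ acts trivially. A copy with $\gamma=1$ and $f=1$ multiplies the trace by $k+1$. A copy with $\gamma=\mathrm{diag}(1,-1)$ and $f=(1-t)(1+t)^2$, where now $t=|x_0|^2-|x_1|^2$, multiplies it by
$$
\frac{k+1}2\int_{-1}^1t^k(1-t)(1+t)^2\,dt=\frac2k+O(k^{-2}).
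$$
After rescaling $f$, we obtain the first assertion.

If $G=(S^1)^{\mathrm g}$, multiply by g further copies of $\mathbb P^1=S^2$, with $f=1$, each polarized by the bundle of degree $4e$ for a large integer $e$. Let the $i$-th circle rotate the $i$-th sphere about the vertical axis, through $SO(2)\subseteq SO(3)$. Let $\gamma$ act on each sphere by a half-turn about a horizontal axis. Every $g\gamma$ then acts on each sphere by a half-turn, whose trace in the representation of spin $2ek$ is $1$. So $\tr(\Psi_{\varpi,k})$ does not change. For large $e$, the $i$-th component of $\Phi$ cannot vanish over a pole of the $i$-th sphere. Thus $G$ acts freely on $\Phi^{-1}(0)$, and $0$ is a regular value. \hfill Q.E.D.

\medskip

Finally, we show that Theorem \ref{thm:main} fails for non-unitary automorphisms, even if arbitrary $\eta_l\in\C^*$ are allowed. Let $G$ act trivially on $\mathbb P^1$, let $\varpi$ be trivial, and let $\gamma^{-1}(x_0,x_1)=(x_0+2x_1,x_1)$. The function $\zeta=\langle\gamma^{-1}x,x\rangle=1+2x_1\overline{x}_0$ maps an open hemisphere diffeomorphically onto the disc $|\zeta-1|<1$. So, given any smooth $\varrho$ with compact support in this disc, there is an $f$ for which the trace is $(k+1)\int\zeta^k\varrho\,d^2\zeta$.

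Take $\varrho=a(|\zeta|)\,b(\arg\zeta)$, with non-zero bump functions $a,b\ge0$, and let $R=\max\supp a$. Then the trace is $O(R^kk^{-\infty})$. It is not $O(R_1^k)$ for any $R_1<R$, because the Fourier coefficients of $b$ do not decay exponentially. Choosing $R>1$, we see that no expansion of the stated kind exists.

\section{Proof of Theorem \ref{thm:clean}}

Fix $(g,m)\in\mathcal F_\gamma$, and Heisenberg coordinates centered over $m$. Write $c=\xi_M$, and let $O(p)$ denote terms of order at least $p$ in $(\xi,v)$. Since $g\gamma$ preserves $\alpha$, (\ref{eqn:heis}) gives
$$
g\gamma\,(0,v)=\big(-\arg\eta+O(3),\ Lv+O(2)\big).
$$
Along the flow of $-\xi_X$ starting at $(0,v)$, we have $\dot z=-c+O(2)$ and $\alpha(\dot x)=\Phi^\xi=2\Im\langle z,c\rangle+O(3)$. Hence
$$
e^{-\xi}(0,v)=\big(\Im\langle v,c\rangle+O(3),\ v-c+O(2)\big).
$$
Inserting both in (\ref{eqn:heis}), we obtain
$$
\mathcal E(e^\xi g,v)=E\big(e^{-\xi}(0,v),\,g\gamma(0,v)\big)=\eta\,e^{-Q(\xi,v)+O(3)} .
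$$

We next compute the kernel of $Q$. Its real and imaginary parts are
$$
\Re Q=\tfrac12\|c+Lv-v\|^2,\qquad\Im Q=\Im\langle Lv,v\rangle+\Im\langle c,v+Lv\rangle .
$$
Since $\Re Q\ge0$, the complex kernel of $Q$ is the complexification of the common kernel of these two forms. Where $c+Lv=v$, the derivative of $\Im Q$ in $v$ vanishes. Its derivative in a direction $\xi'\in\mathfrak g$ is $2\Im\langle\xi'_M,v\rangle=-d_m\Phi^{\xi'}(v)$, because the orbit of $m$ is isotropic. So the common kernel is $\mathcal N$, and $Q^\perp$ is invertible.

If $\mathcal F_\gamma$ is clean, each $F$ is thus a non-degenerate critical manifold of the phase, and $\eta$ is constant on it. Insert (\ref{eqn:szego}) in Lemma \ref{lem:trace}, and apply stationary phase (\cite{ho}, Theorem 7.7.5) on the fibers of a tubular neighborhood of $F$. These have dimension $\mathrm g+2\mathrm d-\dim F$, and the stated expansion follows.

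In case i), the operator $\gamma_kP_{\varpi,k}$ commutes with $G$, so we may replace $f$ by $\overline f$. The map $m\mapsto(g_m^{-1},m)$ identifies the preimage $\widetilde F_l\subseteq\Phi^{-1}(0)$ of $F_l$ with a component of $\mathcal F_\gamma$, and all components arise in this way. On this component $\eta=h_l$ and $f_\varpi=\chi_\varpi(g_m)\overline f$.

Let $N_l$ be the normal space of $F_l$ in $M_0$. The operator $L$ preserves the splitting
$$
T_mM=\mathfrak g_M\oplus i\,\mathfrak g_M\oplus TF_l\oplus N_l .
$$
Hence $\mathcal N$ projects isomorphically onto $\mathfrak g_M\oplus TF_l=T_m\widetilde F_l$, and $\mathcal F_\gamma$ is clean.

To express the leading density against the Riemannian measure of $\widetilde F_l$, we integrate $e^{-Q}$ over the complement $\mathfrak g\oplus i\mathfrak g_M\oplus N_l$ of $\mathcal N$. For $v=ib+v'$, with $b\in\mathfrak g_M$ and $v'\in N_l$,
$$
Q=\tfrac12\|c\|^2-i\langle c,b+Lb\rangle+\tfrac12\|b-Lb\|^2+\langle(1-L^{-1})v',v'\rangle .
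$$
Integration in $c$ leaves $(2\pi)^{\mathrm g/2}e^{-2\|b\|^2}$ from the first three terms, and $d\xi=dc/\mathrm{vol}(Gm)$. The whole integral is therefore
$$
\frac{\pi^{\mathrm g+\dim_\C N_l}}{\mathrm{vol}(Gm)\,c_l(\gamma)} .
$$
So $dV_F/\det(Q^\perp)^{1/2}$ corresponds to $dV_{\widetilde F_l}/\big(\mathrm{vol}(Gm)\,c_l(\gamma)\big)$. Integrating along the orbits gives (\ref{eqn:old}).

In case ii), the map
$$
K\times G\times\Phi^{-1}(0)\to M\times M,\qquad(\gamma,g,m)\mapsto(g\gamma m,m)
$$
is transverse to the diagonal. By Sard's theorem, so is its restriction to $\{\gamma\}\times G\times\Phi^{-1}(0)$ for almost every $\gamma$. This manifold has dimension $2\mathrm d$, so $\mathcal F_\gamma$ is finite and $\mathcal N=0$ at each of its points. \hfill Q.E.D.

\end{document}
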